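# An Invariance Principle for Balanced Random Walks in Mixing Environments without Ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nearest-neighbour random walks in stationary balanced environments on $\mathbb Z^d$ whose correlations decay faster than every power. No ellipticity is assumed. We prove that the walk is absorbed in a sink, that sinks come in finitely many types, and that the quenched scaling limit is a Brownian motion whose covariance depends only on the type. A genuinely two-dimensional planar environment has a single sink, whereas in dimension three the covariance can be random even under finite range of dependence.

When no sink lies in a hyperplane, we also prove an elliptic Harnack inequality under a growth condition, and we show that such a condition is needed.

## 1. Introduction

### 1.1. Background

Consider the difference operator
$$L_\omega u(x)=\sum_{i=1}^d\omega(x,e_i)\big(u(x+e_i)+u(x-e_i)-2u(x)\big),\qquad x\in\mathbb Z^d,$$
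with random non-negative coefficients that sum to $1/2$ at each site. It generates the *random walk in a balanced random environment*. The walk is a martingale, so its scaling limit is determined by the frequency with which it uses each direction.

Lawler [12] proved a quenched invariance principle for stationary ergodic, uniformly elliptic environments, following Papanicolaou and Varadhan [13]. Guo and Zeitouni [7] replaced uniform ellipticity by a moment condition, and by mere ellipticity in the i.i.d. case. In the continuum, Armstrong and Smart [1] obtained homogenization under a $d$-th moment of the inverse ellipticity. Recently, Huang and Ma [9] made this quantitative for linear equations with finite range of dependence. All these results require strictly positive coefficients.

Berger and Deuschel [4] allowed the coefficients to vanish. They proved the invariance principle for every genuinely $d$-dimensional i.i.d. balanced environment. In that setting, Berger, Cohen, Deuschel and Guo [2] established an elliptic Harnack inequality (EHI), and Berger and Criens [3] established a parabolic one for functions obeying a growth condition.

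Independence is essential in [2, 3, 4]. It forces the walk to use all directions quickly, and it gives a unique *sink*, that is, a unique minimal set which the walk cannot leave. Berger and Deuschel show that mixing without a rate is not enough, and they raise the question of what happens under strong mixing conditions.

### 1.2. Purpose of the current article

We answer this question for environments that mix faster than every power. Theorem 2.3 states that in every such environment the quenched law of the rescaled walk converges to a finite mixture of Brownian motions. The mixture records the type of sink in which the walk ends. As far as we know, this is new even for environments with finite range of dependence.

Theorem 2.5 gives the corresponding EHI and Liouville theorem when no sink lies in a hyperplane.

### 1.3. The effects of dependence

Both theorems differ in form from their i.i.d. counterparts, and Example 2.6 shows that they have to.

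**Remark 1.1.** In dimension three, a finite-range dependent environment can have sinks which span the whole space and, at the same time, sinks confined to planes. The limiting covariance is then random and may be degenerate.

**Remark 1.2.** The EHI of [2] holds for all non-negative harmonic functions. Under dependence, the walk may be able to travel arbitrarily far outside the sinks at an exponential cost. A growth condition is then needed already for the elliptic equation. We allow a ratio $\exp(R^\beta)$ between maximum and minimum for any $\beta<1$, and the inequality can fail for a ratio $\exp(CR)$.

### 1.4. Proof strategy

We take our main idea from Berger and Criens [3]. Ellipticity is replaced by estimates which hold on all large scales outside a sparse set of defects. These estimates start from a maximum principle for the walk observed once it has used every direction, as in [4], and they are carried across scales by steering the walk. They lead to an oscillation inequality. The iteration of Fabes and Stroock [6], stopped at a mesoscopic scale, then shows that a violation of the Harnack inequality forces forbidden growth.

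In our setting the walk may never use every direction. Moreover, a region may look like part of a sink on a large scale and still leak further away. We handle both problems by induction on the dimension.

1. Knowledge of the sinks in hyperplanes shows that the walk soon either uses every direction or is trapped in a hyperplane for ever.
2. The maximum principle then bounds the time spent in sparse sets. This gives invariant measures and allows us to steer the walk.
3. A renormalization shows that most sites which locally appear to belong to a sink really do. This is what the next dimension requires.

The renormalization in the third step is modelled on the admissible cylinders of [3, Section 5]. For the oscillation inequality we use the covering argument of Krylov and Safonov [10], restricted to good points as in [1].

### 1.5. Possible future research directions

We do not determine the slowest polynomial mixing rate for which Theorem 2.3 holds. It would also be interesting to find conditions, beyond independence and planarity, under which there is only one type of sink. Finally, our induction uses that there are finitely many directions, and it does not apply to degenerate diffusions.

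## 2. Framework and Main Results

### 2.1. The Framework

Let $d\ge2$. A *balanced environment* $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $\omega(x,\cdot)$ on $\{\pm e_1,\dots,\pm e_d\}$ with $\omega(x,e_i)=\omega(x,-e_i)$. We write $P$ for the law of $\omega$, and $P^x_\omega$ for the law of the Markov chain $X$ which starts at $x$ and steps from $y$ to $y+e$ with probability $\omega(y,e)$. A step $\pm e_i$ is an *$i$-step*. A function $u$ is *harmonic* on a set if $L_\omega u=0$ there.

Let $B_r(x)=\{y\in\mathbb Z^d:|y-x|<r\}$, and let $\tau(x,r)$ be the exit time from this ball. We abbreviate $B_r=B_r(0)$ and $\tau_r=\tau(0,r)$.

**Lemma 2.1.** *Let $\sigma$ be a stopping time bounded by the exit time from a finite set, and let $N_i$ be the number of $i$-steps made by time $\sigma$. Then $E^x_\omega[X_\sigma]=x$ and*
$$E^x_\omega\big[(v\cdot(X_\sigma-x))^2\big]=\sum_iv_i^2E^x_\omega[N_i],\qquad E^x_\omega\big[|X_\sigma-x|^2\big]=E^x_\omega[\sigma].$$
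*In particular, $r^2\le E^x_\omega[\tau(x,r)]\le(r+1)^2$.*

*Proof.* The coordinates of $X$ are orthogonal martingales, and the quadratic variation of the $i$-th one counts the $i$-steps. Apply optional stopping. ∎

We say that $x$ *leads to* $y$ if the walk from $x$ visits $y$ with positive probability. A set is *closed* if the walk cannot leave it. By Lemma 2.1, non-empty closed sets are infinite. A *sink* is a minimal non-empty closed set. It is *flat* if it lies in a hyperplane $\{x_i=\text{const}\}$, and *full* otherwise.

A random set $A\subseteq\mathbb Z^d$ is *stationary* if it is a translation covariant measurable function of the environment. Its *density* is $P(0\in A)$. It is *local* if $\{0\in A\}$ depends on finitely many sites.

**Convention.** Constants $c,C>0$ may depend on $d$ and $P$ and may change from line to line. Radii are rounded to integers where necessary. Events $E_R$ hold *with overwhelming probability* (w.o.p.) if $P(E_R^c)=O(R^{-b})$ for every $b>0$. Such events occur almost surely for all large $R$. By a union bound, their translates to all centres in $B_{CR}$, at all radii exceeding $R^\theta$, hold simultaneously w.o.p., for any fixed $\theta>0$.

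### 2.2. Main Results

**Standing Assumption 2.2.** The law $P$ is translation invariant, and for every $b>0$ there is $C_b$ such that
$$|P(E\cap F)-P(E)P(F)|\le C_b\,|U|\,|V|\operatorname{dist}(U,V)^{-b}\tag{2.1}$$
whenever $E$ and $F$ depend only on the disjoint finite sets $U$ and $V$, respectively.

This covers all laws with finite range of dependence. It implies ergodicity under each non-zero translation.

**Theorem 2.3.** *There are finitely many disjoint stationary sets $\mathcal C_1,\dots,\mathcal C_N$ of positive density, and deterministic diagonal matrices $\mathfrak A_1,\dots,\mathfrak A_N\ge0$ of trace one, such that the following holds for $P$-a.a. $\omega$.*

*(i) Each $\mathcal C_j$ is a union of sinks, and every sink lies in some $\mathcal C_j$. Let $I_j=\{i:(\mathfrak A_j)_{ii}>0\}$. Each sink in $\mathcal C_j$ lies in a translate of $\mathbb Z^{I_j}$, and each such translate contains a finite, positive number of these sinks.*

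*(ii) From every starting point, the walk almost surely enters $\bigcup_j\mathcal C_j$.*

*(iii) For every $x$, the law of $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\ge0}$ under $P^x_\omega$ converges weakly to*
$$\sum_{j=1}^NP^x_\omega(X\text{ enters }\mathcal C_j)\,\mathbb W_{\mathfrak A_j},$$
*where $\mathbb W_{\mathfrak A}$ is the law of Brownian motion from $0$ with covariance $\mathfrak A$.*

We call the sets $\mathcal C_j$ *types*. By (i) and ergodicity, the number of full sinks is finite and deterministic.

**Corollary 2.4.** *Let $d=2$ and $P(\omega(0,e_i)>0)>0$ for $i=1,2$. Then there is a unique sink, and the quenched invariance principle holds with a deterministic non-degenerate covariance matrix.*

Our second main result is the EHI.

**Theorem 2.5.** *Suppose that almost surely there are no flat sinks. Let $S_1,\dots,S_n$ be the sinks, and let $h_k(x)=P^x_\omega(X\text{ enters }S_k)$. Fix $\beta\in(0,1)$.*

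*(i) There is $H<\infty$ such that w.o.p. the following holds. Let $u>0$ be harmonic on $B_{4R}$ and satisfy*
$$\max u\le\exp(R^\beta)\min u,\tag{2.2}$$
*with extrema taken over $B_{4R}$ and its outer boundary. Then there are $m_1,\dots,m_n>0$ such that*
$$\sum_km_kh_k\le u\le H\sum_km_kh_k\quad\text{on }B_R.\tag{2.3}$$

*(ii) Almost surely, every non-negative harmonic function on $\mathbb Z^d$ with $\max_{B_R}u\le\exp(R^\beta)$ for all large $R$ is a linear combination of $h_1,\dots,h_n$.*

For $n=1$, (2.3) gives the usual inequality $\max_{B_R}u\le H\min_{B_R}u$.

**Example 2.6.** There are stationary balanced environments on $\mathbb Z^3$, with finite range of dependence, of each of the following kinds.

(a) Full and flat sinks coexist.

(b) There are no flat sinks, and Theorem 2.5(i) fails if $\exp(R^\beta)$ is replaced by $\exp(CR)$ with $C$ large.

The main tool for Theorem 2.3 is an occupation estimate. Let $\mathcal D$ be the union of the flat sinks, and let $\zeta$ be its hitting time.

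**Theorem 2.7.** *There is $C$ such that w.o.p., for all $V\subseteq B_R$ and $x\in B_R$,*
$$E^x_\omega\Big[\sum_{k<\tau_R\wedge\zeta}\mathbf 1_V(X_k)\Big]\le CR^2\Big(\frac{|V|}{R^d}\Big)^{1/(2d)}+R.\tag{2.4}$$

Theorem 2.5 also relies on an oscillation inequality. We write $\operatorname{osc}=\max-\min$.

**Theorem 2.8.** *Suppose that almost surely there are no flat sinks. There are $M>1$ and $\gamma<1$ such that w.o.p., for every sink $S$ and every $u$ harmonic on $S\cap B_{MR}$,*
$$\operatorname*{osc}_{S\cap B_R}u\le\gamma\operatorname*{osc}_{S\cap B_{MR}}u.$$

Section 3 sets up the induction, and Sections 4–6 carry it out, proving Theorems 2.7 and 2.3. Sections 7 and 8 prove Theorems 2.8 and 2.5. The appendices contain the proof of the maximum principle and the examples.

## 3. Reduction to Hyperplanes

### 3.1. The Inductive Statement

When we restrict the walk to a hyperplane, we must remember where it could have left. We therefore allow marks. Let $(\xi_x)_{x\in\mathbb Z^d}$ be a stationary field with values in a Polish space, satisfying (2.1), and let $\omega(x,\cdot)$ be a fixed measurable function of $\xi_x$. Stationary and local sets are now functions of $\xi$. Define $f_i$ by $f_i(\xi_x)=2\omega(x,e_i)$.

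We call a stationary set $\mathcal C$ *detectable* if, for every $\eta>0$, there is a local stationary set $A$ with
$$P(0\in\mathcal C\setminus A)\le\eta\qquad\text{and}\qquad|(A\setminus\mathcal C)\cap B_R|\le\eta R^d\quad\text{w.o.p.}$$
Local sets are detectable, and so are finite unions of detectable sets.

**Proposition 3.1.** *For every $d\ge1$ there are disjoint stationary sets $\mathcal C_1,\dots,\mathcal C_N$ of positive density, and probability measures $\nu_1,\dots,\nu_N$ on the mark space, with the following properties.*

*(a) Theorem 2.3(i) holds with $(\mathfrak A_j)_{ii}=\nu_j(f_i)$.*

*(b) The measure $\nu_j$ is equivalent to the law of $\xi_0$ given $0\in\mathcal C_j$. For each bounded measurable $f$, almost surely, for all $x\in\mathcal C_j$,*
$$\frac1n\sum_{k<n}f(\xi_{X_k})\to\nu_j(f)\qquad P^x_\omega\text{-a.s.}$$

*(c) Each $\mathcal C_j$ is detectable.*

*(d) For each Borel set $V$ of marks there is $c>0$ such that w.o.p. the walk from $0$ hits*
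$$T_V=\{x:\xi_x\in V\}\cup\bigcup_{j:\,\nu_j(V)=0}\mathcal C_j$$
*before $\tau_R$ with probability at least $c$.*

### 3.2. Two Elementary Lemmas

**Lemma 3.2.** *For each $R$, let $(Y_x)$ be the translates of a random variable $Y_0$ which satisfies $|Y_0|\le R^{1/10}$ and depends only on $B_{R^{1/10}}$. Then w.o.p.*
$$\Big|\sum_{x\in B_R}(Y_x-EY_0)\Big|\le R^{d-1/10}.$$

*Proof.* Expand the $2p$-th moment. If one index is at distance at least $3R^{1/10}$ from all the others, the term is $O(R^{-b})$ for every $b$, by (2.1). There are $O(R^{pd+pd/10})$ remaining terms, each of size $O(R^{p/5})$. Markov's inequality bounds the exceptional probability by $O(R^{-p/2})$, and $p$ is arbitrary. ∎

**Lemma 3.3.** *Fix a stationary set $T$ and a possibly empty set $I$ of directions. Say that the walk succeeds when it visits $T$ or makes an $i$-step with $i\in I$. Suppose that w.o.p. the walk from $0$ succeeds by time $\tau_R$ with probability at least $c$. Then, for every $\beta<1$, w.o.p. this probability is at least $1-\exp(-R^\beta)$.*

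*Proof.* Let $\theta=(1-\beta)/2$. W.o.p. the hypothesis holds at all centres in $B_R$ with radius $R^\theta$. By time $\tau_R$ the walk completes at least $R^{1-\theta}/3$ successive exits from such balls. Apply the strong Markov property. ∎

*Proof of Proposition 3.1 for $d=1$.* The walk is simple random walk. Take $\mathcal C_1=\mathbb Z$, and let $\nu_1$ be the law of $\xi_0$. The law of $\xi$ is invariant and ergodic for the field seen from the walk, which gives (b). Properties (a) and (c) are immediate.

If $\nu_1(V)=0$, then (d) is trivial. Otherwise, by Lemma 3.2, w.o.p. some $x\in B_R$ has $\xi_x\in V$. The walk hits $x$ before $\tau_R$ with probability at least $1/2$. ∎

From now until the end of Section 6.4, we take $d\ge2$ and assume Proposition 3.1 in dimension $d-1$.

### 3.3. The Flat Sinks

For each $i$, define a balanced environment on every hyperplane $\{x_i=\text{const}\}$ by
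$$\omega^{(i)}(x,\pm e_k)=\omega(x,e_k)+\frac{\omega(x,e_i)}{d-1},\qquad k\ne i.$$
The induction hypothesis applies to it. Joining the corresponding types in parallel hyperplanes gives stationary subsets of $\mathbb Z^d$.

The sinks of $\omega$ contained in these hyperplanes are exactly the sinks of $\omega^{(i)}$ on which $f_i$ vanishes. By (b), their union $\mathcal D_i$ consists of the types with $\nu(f_i)=0$. Thus $\mathcal D=\bigcup_i\mathcal D_i$.

Among the types in $\mathcal D_i$, retain those with $\nu(f_k)>0$ for all $k<i$. As $i$ varies, the retained sets partition $\mathcal D$, and we call them the *flat types*. They inherit (b) and the description of their sinks in (a). They are detectable, by a union bound over the hyperplanes meeting $B_R$.

Let $\mathcal A(y,r)$ be the event that, for every $i$,
$$P^y_\omega\big(\text{the walk makes an }i\text{-step or visits }\mathcal D_i\text{ by time }\tau(y,r)\big)\ge1-1/r.$$

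**Lemma 3.4.** *The event $\mathcal A(0,R)$ holds w.o.p.*

*Proof.* Fix $i$. Since $\omega^{(i)}$ has finitely many types, we can choose $\kappa>0$ so that $V=\{f_i\ge\kappa\}$ satisfies $\nu(V)>0$ for each type with $\nu(f_i)>0$.

Couple the walks in $\omega$ and $\omega^{(i)}$ so that they agree until the former makes an $i$-step. By (d), w.o.p. the walk in $\omega$ makes an $i$-step or hits $T_V$ before leaving $B_R$, with probability at least $c$. A site of $T_V$ either lies in $\mathcal D_i$ or produces an $i$-step with probability at least $\kappa$. Now apply Lemma 3.3. ∎

## 4. Proof of the Occupation Estimate: Theorem 2.7

### 4.1. A Maximum Principle

Let $\pi_i(y,r)$ be the probability that the walk from $y$ makes an $i$-step by time $\tau(y,r)$. We allow $r=\infty$.

Given radii $s(y)$, the *sampled walk* $Y$ is obtained by running $X$ from its current position $y$ until it leaves $B_{s(y)}(y)$, recording the exit point, and repeating. The following is a variant of the maximum principles in [11], [4] and [3]. It is proved in Appendix A.

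**Theorem 4.1.** *Let $R\ge2$ and $1\le s(y)\le R/2$ on $B_R$. Let $F\ge0$ vanish at every $y$ with $\min_i\pi_i(y,s(y))<1/2$. If $K=\inf\{k:Y_k\notin B_R\}$, then*
$$\max_{x\in B_R}E^x_\omega\Big[\sum_{k<K}F(Y_k)\Big]\le C_dR\Big(\sum_{y\in B_R}\big(s(y)F(y)\big)^d\Big)^{1/d}.$$

### 4.2. Proof of Theorem 2.7

Let $r(y)$ be the least integer $r\ge1$ with $\min_i\pi_i(y,r)\ge1/2$. Set
$$W=\{y:\min_i\pi_i(y,\infty)\ge3/4\},\qquad Z=\{y:y\text{ does not lead to }\mathcal D\}.$$
Put $\rho=r$ on $W$ and $\rho=0$ elsewhere. The set $Z$ is closed, and Lemma 3.4 shows that $Z\subseteq W$ almost surely.

**Lemma 4.2.** *W.o.p., $\sum_{y\in B_R}\rho(y)^{7d}\le CR^d$.*

*Proof.* No $i$-step occurs after a visit to $\mathcal D_i$. Hence
$$\pi_i(y,\infty)\le\pi_i(y,r)+1/r\quad\text{on }\mathcal A(y,r).\tag{4.1}$$
Let $s=\lfloor R^{1/(70d)}\rfloor$. Put $\rho'(y)=r(y)$ if $\min_i\pi_i(y,s)\ge2/3$, and $\rho'(y)=0$ otherwise. Then $\rho'(y)\le s$, and $\rho'(y)$ depends only on $B_s(y)$.

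By (4.1), $\rho'(y)\le r$ on $\mathcal A(y,r)$ for every $r\ge6$. Thus the moments of $\rho'(y)$ are bounded uniformly in $R$, and Lemma 3.2 gives the required bound for $\rho'$. Finally, (4.1) shows that $\rho(y)\le\rho'(y)$ on $\mathcal A(y,s)$ once $s\ge12$. ∎

We work on the event of Lemma 4.2, and assume also that $\mathcal A(y,R^{1/4})$ holds for all $y\in B_R$. In particular, $\rho\le CR^{1/7}$ on $B_R$. Sample the walk with $s(y)=\rho(y)$ on $W$ and $s(y)=R^{1/4}$ off $W$.

A sampled step from $y\notin W$ hits $\mathcal D$ with probability at least $1/4-R^{-1/4}\ge1/8$. The expected number of such steps begun before $\tau_R\wedge\zeta$ is therefore at most $8$. Their expected total duration is at most $8(R^{1/4}+1)^2\le R$.

During a step from $y\in W$, the expected time spent in $V$ is at most
$$F(y)=(\rho(y)+1)^2\,\mathbf 1\{B_{\rho(y)}(y)\cap V\ne\emptyset\}.$$
Put $F=0$ off $W$. Let $v=|V|/R^d>0$ and $t=v^{-1/(8d)}$. At most $Ct^d|V|$ sites have both $\rho\le t$ and $F\ne0$. Consequently,
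$$\sum_{y\in B_R}(\rho F)^d\le Ct^{4d}vR^d+Ct^{-4d}\sum_{y\in B_R}\rho^{7d}\le Cv^{1/2}R^d.$$
Theorem 4.1 now gives (2.4). ∎

## 5. An Estimate for Hitting Probabilities

We first show that the walk in $Z$ is uniformly elliptic on large scales.

**Lemma 5.1.** *There is $c_1>0$ such that w.o.p., if $0\in Z$, then*
$$E^0_\omega[(v\cdot X_{\tau_R})^2]\ge c_1R^2|v|^2\quad\text{for all }v\in\mathbb R^d.$$

*Proof.* The walk remains in $Z\subseteq W$, and $\zeta=\infty$. By Lemma 4.2 and Theorem 2.7, we can fix $a$ so that w.o.p. the expected time spent in $\{\rho>a\}$ before $\tau_R$ is at most $R^2/2$. The expected number of visits to sites with $r(y)\le a$ is then at least $R^2/2$.

From such a site, an $i$-step occurs within $t=4(a+1)^2$ steps with probability at least $1/4$. Summing over the visits gives
$$R^2/8\le t\,\big(E^0_\omega[N_i]+t\big),$$
where $N_i$ counts the $i$-steps by time $\tau_R$. Apply Lemma 2.1. ∎

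**Proposition 5.2.** *There is $c_2>0$ such that w.o.p. the walk from any $y\in Z\cap B_{2R}$ hits $B_R$ before $\tau_{4R}$ with probability at least $c_2$.*

We denote the translate of this event to the centre $x$ by $\mathcal H(x,R)$.

*Proof.* Fix $k$ with $(k+2)c_1\ge5$, and let $\phi(y)=|y|^{-k}$. Sample the walk with the constant radius $s=\lfloor\theta R\rfloor$. W.o.p., Lemma 5.1 holds with this radius at all centres in $B_{3R}$. For $y\in Z$ with $R\le|y|<3R$, Taylor's formula gives
$$E^y_\omega[\phi(Y_1)]-\phi(y)\ge\tfrac k2|y|^{-k-2}\big((k+2)c_1-4\big)s^2-C_k|y|^{-k-3}s^3.$$
This is non-negative if $\theta$ is a sufficiently small constant.

Stop $Y$ when it leaves this annulus. Until then, $X$ stays in $B_{4R}$. If $p$ is the probability of stopping in $B_R$, optional stopping yields
$$(2R)^{-k}\le p\,(R/2)^{-k}+(3R)^{-k},$$
which bounds $p$ from below. ∎

## 6. Proof of the Invariance Principle: Theorem 2.3

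### 6.1. Invariant Measures

Call a closed stationary set of positive density *minimal* if it has no closed stationary subset of smaller positive density. The minimal subsets of $Z$ are the *full types*.

**Lemma 6.1.** *There are finitely many full types, and each satisfies Proposition 3.1(b). Almost surely, every site leads to a flat or a full type.*

*Proof.* Let $\mathcal Y\subseteq Z$ be closed and stationary, with positive density. For a stationary set $A$, which we identify with the event $\{0\in A\}$, put
$$\mu_R(A)=\frac{E\big[\mathbf 1_{\{0\in\mathcal Y\}}E^0_\omega\sum_{k<\tau_R}\mathbf 1_A(X_k)\big]}{E\big[\mathbf 1_{\{0\in\mathcal Y\}}E^0_\omega\tau_R\big]}.$$
Let $\mu$ be a Banach limit of these measures. Theorem 2.7, the spatial ergodic theorem and Fatou's lemma give
$$\mu(A)\le C\,P(0\in A)^{1/(2d)},$$
with $C$ independent of $\mathcal Y$. Hence $\mu$ is countably additive and $\mu\ll P$. Since $\mu(\mathcal Y)=1$, the density of $\mathcal Y$ is at least $\eta_0=C^{-2d}$.

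Let $\Pi$ be the transition operator of the field seen from the walk. For bounded $f$, the sum defining $\mu_R(\Pi f-f)$ telescopes in expectation, so this quantity is $O(R^{-2})$. Thus $\mu$ is invariant, and its support $\mathcal Y'=\{d\mu/dP>0\}$ is closed.

If $A\subseteq\mathcal Y'$ is closed and stationary, then $\Pi\mathbf 1_A\ge\mathbf 1_A$. Invariance forces equality $\mu$-a.s., so $\mathcal Y'\setminus A$ is closed too. Therefore $\mathcal Y'$ splits into at most $1/\eta_0$ minimal sets. We have shown that every $\mathcal Y$ as above contains a full type. Distinct full types are disjoint, so there are at most $1/\eta_0$ of them.

If $\mathcal Y$ is itself minimal, then $\mathcal Y'=\mathcal Y$ and $\mu$ is ergodic. Birkhoff's theorem gives (b), with $\nu$ the law of $\xi_0$ under $\mu$.

Finally, the sites which lead to no type form a closed stationary subset of $Z$ containing no full type. This set has density zero. ∎

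### 6.2. The Full Sinks

Call $x$ *$r$-central* if $\mathcal H(x,2^kr)$ holds for every $k\ge0$. The density of $r$-central sites tends to one as $r\to\infty$. Applying these events from large to small scales gives
$$\begin{gathered}\text{if }x\text{ is }r\text{-central, every }y\in Z\setminus B_r(x)\text{ leads to }B_r(x)\\ \text{along a path inside }B_{4|y-x|}(x).\end{gathered}\tag{6.1}$$

**Lemma 6.2.** *Each full type $\mathcal C$ is a finite union of full sinks.*

*Proof.* Fix an $r$-central site $x$. By (6.1), every non-empty closed subset of $\mathcal C$ meets the finite set $B_r(x)$. Hence $\mathcal C$ contains at most $|B_r|$ sinks.

Choose a non-empty closed subset of $\mathcal C$ whose intersection with $B_r(x)$ is minimal, and let $y$ belong to this intersection. Let $S$ be the set of sites to which $y$ leads. Every non-empty closed subset of $S$ has the same intersection with $B_r(x)$. It therefore contains $y$ and equals $S$. Thus $S$ is a sink.

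The union of the sinks in $\mathcal C$ is stationary, closed and non-empty, so it equals $\mathcal C$ by minimality. These sinks are full because $\mathcal C\subseteq Z$. ∎

Since $\mathcal C\subseteq W$, we also have $\nu(f_i)>0$ for every $i$. By Lemma 6.1, every sink lies in a type. This proves Proposition 3.1(a) and (b).

### 6.3. The Multi-Scale Argument

**Lemma 6.3.** *Each full type $\mathcal C$ is detectable.*

*Proof.* We approximate $\mathcal C$ by a local set $A$. We then show that a closed set which contains most of $A$ in one cube must contain most of $A$ in the neighbouring cubes.

*Step 1: Choice of $A$.* Let $\Lambda_L(z)=Lz+[0,L)^d$. Fix $r_1$ so that $r_1$-central sites have density at least $1/2$. By (6.1), every sink in $\mathcal C$ meets the ball of radius $r_1$ about each such site. The ergodic theorem therefore gives $s_0\in(0,1)$ such that, with probability tending to one as $L\to\infty$, every sink in $\mathcal C$ has at least $2s_0L^d$ sites in $\Lambda_L(0)$.

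Fix $0<\eta\le s_0/6$. Call $x\in\mathcal C$ a *hub* if it is $r_2$-central and every site of $B_{r_2}(x)$ in the same sink leads to $x$ in at most $r_3$ steps. Choose $r_2$, and then $r_3$, so that the non-hubs in $\mathcal C$ have density at most $\eta$. Choose a local stationary set $A$ with $P(0\in A\triangle\mathcal C)\le\eta$.

*Step 2: Good cubes.* For $D\subseteq\mathbb Z^d$, write
$$\Delta_L(z,D)=L^{-d}\,|(A\setminus D)\cap\Lambda_L(z)|.$$
Say that $D$ is *closed in $U$* if no step from $D\cap U$ leaves $D$. Put $K=15d$. Call $z$ *$(L,s,t)$-good* if, for every $D$ closed in $B_{KL}(Lz)$ and all $z',z''$ within sup-distance one of $z$,
$$\Delta_L(z',D)\le s\quad\Longrightarrow\quad\Delta_L(z'',D)\le t.$$
For large $L$, this event depends only on $B_{2KL}(Lz)$.

We claim that $0$ is $(L,s_0,4\eta)$-good with probability tending to one. With such probability, each of the $3^d$ cubes involved has the following three properties:

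- it contains at least $2s_0L^d$ sites of every sink in $\mathcal C$;
- it contains at most $2\eta L^d$ sites of $A\triangle\mathcal C$;
- it contains at most $2\eta L^d$ non-hubs of $\mathcal C$.

If $\Delta_L(z',D)\le s_0$, then $D$ misses at most $(s_0+2\eta)L^d$ sites of $\mathcal C\cap\Lambda_L(z')$. Hence it meets every sink of $\mathcal C$ in that cube. By (6.1), it contains every hub in $\Lambda_L(z'')$. Thus $\Delta_L(z'',D)\le4\eta$, as claimed.

*Step 3: Renormalization.* Let $J=(10K+1)^d$. Set $\ell_k=2^k\ell_0$, where the integer $\ell_0>10K+1$ satisfies $\sum_kJ\ell_k^{-d}\le\eta$. With $t_0=4\eta$ and $L_0\ge\ell_0$ to be chosen, define
$$L_{k+1}=\ell_kL_k,\qquad s_{k+1}=s_k-J\ell_k^{-d},\qquad t_{k+1}=t_k+J\ell_k^{-d}.$$
Then $t_k\le5\eta\le s_k$ for all $k$. At level $k$, *good* means $(L_k,s_k,t_k)$-good. Let $p_k$ be the probability that $0$ is not good at level $k$.

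Consider the $3^d$ cubes of level $k+1$ around the origin, and divide them into cubes of level $k$. Suppose that all bad subcubes lie in one cubic block of $J$ subcubes. Delete this block. The remaining subcubes are connected, because $d\ge2$.

Let $D$ be closed in $B_{KL_{k+1}}$, and suppose that $\Delta\le s_{k+1}$ for one of the large cubes. By averaging, $\Delta\le s_k$ for some remaining subcube. Since $t_k\le s_k$, goodness propagates the bound $\Delta\le t_k$ to all remaining subcubes. Each large cube therefore has $\Delta\le t_{k+1}$, and $0$ is good at level $k+1$.

Failure thus requires two bad subcubes whose indices are at sup-distance greater than $5K$. By (2.1),
$$p_{k+1}\le(3\ell_k)^{2d}\big(p_k^2+C_bL_k^{2d-b}\big)\quad\text{for every }b.$$
Consequently $q_k=(6\ell_k)^{2d}p_k$ satisfies $q_{k+1}\le q_k^2+\varepsilon_k$, where $\varepsilon_k=O(L_k^{-b})$ for every $b$. Take $L_0$ so large that $q_0\le1/4$ and $\varepsilon_k\le1/8$ for all $k$. Iterating $2q_{k+1}\le\max\{(2q_k)^2,4\varepsilon_k\}$ gives
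$$2q_k\le\max\Big\{2^{-2^{k/2-1}},\ \max_{k/2<j<k}4\varepsilon_j\Big\}.$$
Since $\log L_k\asymp k^2$, it follows that $p_k=O(L_{k+1}^{-b})$ for every $b$.

*Step 4: Descent.* Let $L_k\le R<L_{k+1}$. W.o.p., at every level $n\ge k$, all $z$ with $|z|_\infty\le\ell_n$ are good. Take $D=\mathcal C$, which is closed. By the ergodic theorem, almost surely $\Delta_{L_n}(0,\mathcal C)\le5\eta$ for all large $n$.

If this bound holds at level $n+1$, where $n\ge k$, then it holds for some subcube of level $n$. By goodness, it then holds for all $z$ with $|z|_\infty\le\ell_n$, including $z=0$. Descending to level $k$ and covering $B_R$ by cubes of that level, we obtain
$$|(A\setminus\mathcal C)\cap B_R|\le C_d\,\eta R^d\quad\text{w.o.p.}$$
As $\eta$ can be arbitrarily small, $\mathcal C$ is detectable. ∎

### 6.4. Completion of the Induction

It remains to prove Proposition 3.1(d). The set $T=T_V\cup\mathcal D$ is detectable. By Lemma 6.1 and (b), every site leads to it.

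Let $O$ be the set of sites joined to $T$ by a path of probability at least $\kappa$, so that $T\subseteq O$. Each step has probability at most $1/2$, so such paths have length at most $t=\log_2(1/\kappa)$. Given $\eta>0$, choose $\kappa$ so that $O$ has density at least $1-\eta$.

Choose a local set $A$ which detects $T$ with error $\eta/|B_{t+1}|$. Define $O'$ like $O$, with $A$ in place of $T$. Then $O'$ is local and has density at least $1-2\eta$. Moreover, every site of $O'\setminus O$ is within distance $t$ of $A\setminus T$. Lemma 3.2 gives
$$|B_R\setminus O|\le C_d\,\eta R^d\quad\text{w.o.p.}$$

Let $\sigma\le\zeta$ be the hitting time of $O$. For small $\eta$, Theorem 2.7 yields $E^0_\omega[\sigma\wedge\tau_R]\le R^2/4$. By Lemma 2.1, $P^0_\omega(\sigma<\tau_R)\ge3/4$. Thus the walk hits $T$ inside $B_{R+t}$ with probability at least $3\kappa/4$.

If it arrives at a site of $T\setminus T_V$, that site lies in a flat type with $\nu(V)>0$. The walk remains in this type and agrees with the walk in the corresponding hyperplane. By the induction hypothesis and a union bound, w.o.p. it then finds a mark in $V$ within a further distance $R$, with probability at least $c$. Replacing $R$ by $R/3$ proves (d), and hence Proposition 3.1. ∎

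### 6.5. Proof of Theorem 2.3 and Corollary 2.4

Apply Proposition 3.1 with $\xi_x=\omega(x,\cdot)$. Part (i) of the theorem is (a). Property (d) with $V=\emptyset$ and Lemma 3.3 give (ii).

Started in $\mathcal C_j$, the walk is a martingale with bounded increments. By (b), its predictable covariance matrix at time $n$, divided by $n$, converges almost surely to $\mathfrak A_j$. The martingale functional central limit theorem [5, Theorem 7.1.4] gives convergence to $\mathbb W_{\mathfrak A_j}$. Part (iii) follows from the strong Markov property at the almost surely finite entrance time. ∎

For the corollary, a flat sink in $\mathbb Z^2$ would be an entire line on which the transverse coefficient vanishes. Ergodicity along lines excludes this. Hence all $\mathfrak A_j$ are non-degenerate.

Take two sinks and a point in each. By the invariance principle, for large $R$ the first walk has positive probability of crossing the square $[R,2R]^2$ from left to right within it. Likewise, the second has positive probability of crossing it from bottom to top. Two such lattice paths share a site, so the sinks coincide. ∎

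## 7. Proof of the Oscillation Inequality: Theorem 2.8

There are now no flat sinks. Thus $Z=\mathbb Z^d$, and there is a deterministic number $n$ of sinks.

### 7.1. Nice Sites

Call $x$ *$r$-regular* if (2.4) and the event $\mathcal H$ hold at all centres in $B_r(x)$ and all radii in $[\sqrt r,r]$. This event depends only on $B_{6r}(x)$ and holds w.o.p.

Given a power of two $\ell$ and a number $\kappa>0$, call $x$ *nice* if:

1. it is $r$-regular for all $r\ge\ell$;
2. there is a set of at most $n$ sites such that each $y\in B_{d\ell}(x)$ is joined to one of them by a path of probability at least $\kappa$.

Every site leads to a sink, and the sites in one sink lead to each other. We can therefore make the density of nice sites arbitrarily close to one, by choosing $\ell$ large and then $\kappa$ small.

W.o.p., all sites in $B_{4dR}$ are regular at all radii exceeding $R^{1/20}$. The remaining requirements have range $O(R^{1/20})$. By Lemma 3.2, we can fix $\ell$ and $\kappa$ so that w.o.p.
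$$B_{4dR}\text{ contains at most }R^d/10\text{ sites which are not nice.}\tag{7.1}$$

A nice site $x$ is $\ell$-central, so each of the $n$ sinks meets $B_\ell(x)$. Consequently each sink $S$ contains exactly one of the sites in requirement 2, which we call $x_S$. For $u$ non-negative and harmonic on $S$ in a sufficiently large fixed neighbourhood of $x$,
$$u\ge\kappa\,u(x_S)\quad\text{on }S\cap B_{d\ell}(x).\tag{7.2}$$

**Lemma 7.1.** *There are $\eta,c_3\in(0,1)$ such that the following holds if $\ell$ is large. Let $Q$ be a cube of side $L\ge\ell$ containing a nice site, and let $z$ be a site nearest to its centre. Let $u\ge0$ be harmonic on $S\cap B_{10dL}(z)$. If $u\ge1$ at all but $\eta|Q|$ sites of $S\cap Q$, then $u\ge c_3$ on $S\cap3Q$.*

Here $3Q$ is the concentric cube of side $3L$.

*Proof.* Start at $y\in S\cap B_{L/6}(z)$, and let $\sigma$ be the hitting time of $\{u\ge1\}$. For small $\eta$, (2.4) gives
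$$E^y_\omega[\sigma\wedge\tau(z,L/3)]\le L^2/100.$$
By Lemma 2.1, the walk hits $\{u\ge1\}$ before leaving $B_{L/3}(z)$ with probability at least $1/2$. Thus $u\ge1/2$ on $S\cap B_{L/6}(z)$.

The event $\mathcal H(z,r)$ implies $\min_{S\cap B_{2r}(z)}u\ge c_2\min_{S\cap B_r(z)}u$. A bounded number of applications completes the proof. ∎

### 7.2. Proof of Theorem 2.8

Take $M=50d$ and assume (7.1). Normalize so that $0\le u\le1$ on $S\cap B_{MR}$. Let $Q_0\supseteq B_R$ be a cube, centred as nearly as possible at the origin, whose side is a power of two in $(2R,4R]$. Subdivide it dyadically down to cubes of side $\ell$, which we call *atoms*.

At least $9/10$ of the atoms contain a nice site. Choose one such site in each of them. Replacing $u$ by $1-u$ if necessary, we have $u(x_S)\ge1/2$ for at least half of the chosen sites.

Let $E_k$ be the union of the atoms $Q$ for which $u\ge c_3^k\kappa/2$ on $S\cap Q$. By (7.2), $E_0$ contains atoms with nice sites of total volume at least $2|Q_0|/5$.

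Suppose that $|E_k|\le(1-\eta)|Q_0|$. The maximal dyadic cubes in which $E_k$ has density greater than $1-\eta$ cover $E_k$. Keep those containing a nice site. By Lemma 7.1, their parents lie in $E_{k+1}$. At least a fraction $\eta$ of each parent lies outside $E_k$. Passing to the maximal parents, which are disjoint, gives
$$|E_{k+1}\setminus E_k|\ge\tfrac25\eta|Q_0|.$$
Hence $|E_k|>(1-\eta)|Q_0|$ for some $k\le3/\eta$. Lemma 7.1 applied to $Q_0$ now bounds $u$ from below on $S\cap B_R$ by a positive constant. This proves the theorem. ∎

## 8. Proof of the EHI: Theorem 2.5

### 8.1. The Inequality on a Sink

The next proof follows the use of the Fabes–Stroock iteration in [3, Section 6].

**Proposition 8.1.** *For each $\beta<1$ there is $H'$ such that w.o.p. the following holds for every sink $S$. Let $u>0$ be harmonic on $S\cap B_{4R}$, and put $m=\min_{S\cap B_{2R}}u$. If $u\le\exp(R^\beta)m$ on $S\cap B_{4R}$, then $u\le H'm$ on $S\cap B_{2R}$.*

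*Proof.* Fix $\theta>0$ with $(1-\theta)/(1+\theta)>\beta$. W.o.p., Proposition 5.2 and Theorem 2.8 hold at all centres in $B_{4R}$ and all radii exceeding $R^{\theta/2}$.

Let $y\in B_{3R}$ and $R^{\theta/2}\le r\le R/8$. Start the walk at a site of $S\cap B_{2R}$ where $u=m$. A bounded number of applications of Proposition 5.2 brings it to $B_{R/8}(y)$. A further $O(\log(R/r))$ applications bring it to $B_r(y)$, without leaving $B_{4R}$. Thus, for a constant $q$,
$$\min_{S\cap B_r(y)}u\le C(R/r)^qm.$$
Iterating Theorem 2.8 gives a constant $t>0$ such that the oscillation on $S\cap B_{tr}(y)$ is at most one eighth of that on $S\cap B_r(y)$. Combining the two bounds, for $y\in S\cap B_{3R}$ and $R^\theta\le r\le R/8$ we obtain
$$u(y)\le C(R/r)^qm+\tfrac18\max_{S\cap B_r(y)}u.\tag{8.1}$$

Let $r_k=cRk^{-1-\theta}$, with $c$ so small that $\sum_kr_k\le R/8$. Choose $H'\ge1$ such that $C(R/r_k)^q\le4^{k-1}H'/2$ for all $k\ge1$.

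Suppose that $u(y_1)>H'm$ for some $y_1\in S\cap B_{2R}$. By (8.1), we can successively choose $y_{k+1}\in S\cap B_{r_k}(y_k)$ with
$$u(y_{k+1})>4^kH'm,$$
as long as $r_k\ge R^\theta$. This allows at least $cR^{(1-\theta)/(1+\theta)}$ steps, which contradicts the growth assumption for large $R$. ∎

### 8.2. The Proof

Fix $\beta'\in(\beta,1)$, and let $\sigma$ be the entrance time into the union of the sinks. By Proposition 3.1(d) and Lemma 3.3, w.o.p.
$$\max_{x\in B_R}P^x_\omega(\sigma\ge\tau_{2R})\le\varepsilon_R:=\exp(-R^{\beta'}).\tag{8.2}$$

For (i), put $m'_k=\min_{S_k\cap B_{2R}}u$ and $g=\sum_km'_kh_k$. Since $\sum_kh_k=1$, we have $g\ge\min u$. Optional stopping at $\sigma\wedge\tau_{2R}$ and Proposition 8.1 give
$$g-\varepsilon_R\max u\le u\le H'g+\varepsilon_R\max u\quad\text{on }B_R.$$
By (2.2), $\varepsilon_R\max u\le g/2$ for large $R$. Hence (2.3) holds with $m_k=m_k'/2$ and $H=2H'+1$.

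For (ii), let $a_k=\inf_{S_k}u$ and $\varepsilon>0$. For all large $R$, Proposition 8.1 with exponent $\beta'$ applies to $u-a_k+\varepsilon$ on $S_k$. Letting $R\to\infty$ gives $u-a_k+\varepsilon\le H'\varepsilon$ on $S_k$. Since $\varepsilon$ is arbitrary, $u=a_k$ on $S_k$.

Now apply optional stopping at $\sigma\wedge\tau_{2R}$ once more. By (8.2) and the growth bound, the contribution of $\{\sigma\ge\tau_{2R}\}$ tends to zero. Therefore $u=\sum_ka_kh_k$. ∎

## Appendix A. Proof of Theorem 4.1

Let $w(x)=E^x_\omega\sum_{k<K}F(Y_k)$. Then $w=0$ outside $B_R$, and $w(y)-E^y_\omega[w(Y_1)]=F(y)$ in $B_R$. All sampled steps from $B_R$ end in $B_{2R}$. Put $M=\max w$, and assume $M>0$.

If $|p|<M/(3R)$, the maximum of $z\mapsto w(z)-p\cdot z$ over $B_{2R}$ is attained in $B_R$. For $y\in B_R$, let $I(y)$ be the set of those $p$ for which it is attained at $y$. Then
$$c_d(M/R)^d\le\sum_{y\in B_R}\operatorname{Leb}(I(y)).\tag{A.1}$$

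Fix $y$, and put $\Delta=Y_1-y$. For $p\in I(y)$, the random variable $w(y)+p\cdot\Delta-w(Y_1)$ is non-negative and has mean $F(y)$. Subtracting two such variables gives
$$E^y_\omega|(p-p')\cdot\Delta|\le2F(y),\qquad p,p'\in I(y).$$

If $F(y)=0$, then $I(y)$ lies in an affine hyperplane, because $\Delta\ne0$. It therefore has measure zero.

If $F(y)>0$, Lemma 2.1 gives $E^y_\omega[(v\cdot\Delta)^2]\ge|v|^2/2$ for every $v$. Since $|\Delta|\le2s(y)$, it follows that $E^y_\omega|v\cdot\Delta|\ge|v|/(4s(y))$. Hence $I(y)$ has diameter at most $8s(y)F(y)$. Inserting these bounds in (A.1) proves the theorem. ∎

## Appendix B. Construction of Example 2.6

All distances in this appendix are sup-distances in $\mathbb Z^3$, and $m$ is a large even integer.

**A set of points.** Holroyd and Liggett [8] constructed a stationary $1$-dependent proper $4$-colouring of $\mathbb Z$. Place independent copies on all progressions $x+\mathbb Zv$ with $0<|v|_\infty\le100m$. Their product is a stationary, finitely dependent colouring with finitely many colours, in which distinct sites within distance $100m$ have different colours.

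Adding sites greedily, one colour at a time, construct a maximal set $\mathcal P$ subject to two rules:

- distinct points are more than $m/2$ apart;
- distinct points within distance $100m$ differ by at least $4$ in every coordinate.

This set is stationary and finitely dependent. By the first rule, a ball of radius $101m$ contains at most $C_0$ of its points, with $C_0$ independent of $m$. These points forbid at most $7C_0$ values in each coordinate. For large $m$, maximality therefore implies that every site is within distance $m$ of $\mathcal P$.

**A network.** Put $\delta_i(x)=\min\{|x-p|_\infty:p\in\mathcal P,\ p_i=x_i\}$. Call $v$ a *vertex of kind $(i,j)$*, where $i\ne j$, if $\delta_i(v)\le m$ and $\delta_j(v)\le4m$. Points of $\mathcal P$ are vertices.

Let $k$ be the third direction. Draw the segment through $v$ in direction $k$, extending on each side to the nearest other site with $\delta_k\le m$. Each side has length at most $2m+1$. Thus $\delta_i\le4m$ and $\delta_j\le7m$ along the segment, and both endpoints are vertices of kind $(k,i)$.

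Let $\mathcal N$ be the union of these segments. Every site of $\mathcal N$ is interior to a segment. Following segments from endpoint to endpoint cycles through all three directions.

**Example (a).** On $\mathcal N$, choose uniformly among the directions of the segments containing the current site in their interior. Then $\mathcal N$ is closed, and each of its non-empty closed subsets uses all directions. By Theorem 2.3, it contains a full sink.

In the plane $\{x_3=z\}$, the set $\mathcal N$ is covered by two families. The first consists of the squares of radius $7m$ about the points $p\in\mathcal P$ with $p_3=z$, whose centres are more than $100m$ apart. The second consists of the sites with $\delta_1,\delta_2\le7m$, which are at least $4$ apart. At most $C_0^2$ of these sites lie within distance $10m$ of any one centre.

Enlarge each square to the least radius $a\in[7m,9m]$ for which no site of the second family has distance in $(a,a+3]$ from its centre. This is possible for large $m$. Let $\Gamma$ be the union of the enlarged squares and the remaining sites of the second family. Its pieces are at least $4$ apart.

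Every site of the plane outside $\Gamma$ therefore has a horizontal direction in which both neighbours lie outside $\Gamma$. Choose uniformly among these directions, and use simple random walk steps on $\Gamma\setminus\mathcal N$. The complement of $\Gamma$ in each plane is closed, so it contains a flat sink.

**Example (b).** Suppose that $x\notin\mathcal N$ has a neighbour $y\in\mathcal N$ in direction $i$. Then $y$ is interior to a segment in another direction. Hence $\delta_i(y)\le7m$, and $\delta_j(y)\le7m$ for some $j\ne i$. If $x$ also had a neighbour in $\mathcal N$ in direction $j$, two nearby points of $\mathcal P$ would differ by one in coordinate $j$. This is impossible.

Thus every $x\notin\mathcal N$ has a direction in which both neighbours lie outside $\mathcal N$. Choose uniformly among these directions, and use simple random walk steps on $\mathcal N$. The complement of $\mathcal N$ is closed and can be reached from every site, so it contains all sinks.

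In a sink without $i$-steps, every site $x$ would be within distance $8m$ of a point $p\in\mathcal P$ with $|p_i-x_i|=1$. Such points are more than $100m$ apart, so the sink would be finite. Hence there are no flat sinks.

Finally, let $u$ be harmonic on $B_{4R}$, with boundary values $1$ off $\mathcal N$ and $e^{bR}$ on $\mathcal N$. Then $u=1$ on all sinks, so for large $R$ the bounds (2.3) would imply $u\le H$ on $B_R$. From a vertex in $B_R$, however, the walk can follow segments in the increasing coordinate directions and leave $B_{4R}$ within $CR$ steps. At that vertex $u\ge e^{bR}6^{-CR}$, which is unbounded in $R$ if $b$ is large. ∎
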